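\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\Stoch}{\mathsf{Stoch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ase}[1]{=_{#1\text{-a.s.}}}

\title{A short proof of the zero--one laws in categorical probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritz and Rischel proved the zero--one laws of Kolmogorov and Hewitt--Savage for \emph{Markov categories}, using a separate argument for each. We give a simpler proof of both, in their full generality. The Kolmogorov law takes one application of the universal property of an infinite product, and one of its two independence hypotheses is superfluous. The Hewitt--Savage law reduces to it by one instance of the causality axiom, applied to the graph of the statistic.

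We also show that causality cannot be dropped: the Hewitt--Savage law fails in a positive Markov category with all Kolmogorov products.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Markov categories}, which go back to Golubtsov~\cite{golubtsov}, Cho and Jacobs~\cite{cho_jacobs} and Fritz~\cite{markov_cats}, axiomatize how random maps are composed and how their outputs are copied and discarded. Fritz and Rischel~\cite{FR} added infinite products to this language and proved two zero--one laws in it. Both concern a random family $x=(x_i)_{i\in J}$ with independent members and a statistic $s(x)$, and both conclude that $s(x)$ is not random. The Kolmogorov law assumes that $s(x)$ is independent of each finite subfamily. The Hewitt--Savage law, whose classical form is due to~\cite{hewitt_savage}, assumes that $s$ and the distribution of $x$ are invariant under finite permutations.

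In this note, we shorten the proof of the first law and deduce the second from it. In terms of random variables, the deduction goes as follows. Given a finite $F\subseteq J$, pick an injection $\sigma:J\to J$ whose image misses $F$. By symmetry, the pairs
\[
	\big(x\circ\sigma,\ s(x)\big) \qquad\text{and}\qquad \big(x,\ s(x)\big)
\]
have the same distribution. The second pair lies on the graph of $s$, and hence so does the first, almost surely. Thus $s(x)=s(x\circ\sigma)$ almost surely, and $s(x\circ\sigma)$ is independent of $(x_i)_{i\in F}$. This is the hypothesis of the Kolmogorov law.

The equality in distribution and the identity $s(x)=s(x\circ\sigma)$ both occur in~\cite{FR}. What changes is how the identity is obtained and how it is used; Remark~\ref{comparison} gives the details. Our reduction is modelled on the classical fact that the symmetric events of an exchangeable sequence are tail events up to null sets, for which see Olshen~\cite{olshen} or~\cite[Chapter~1]{kallenberg}.

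The proof in~\cite{FR} is the only earlier one that we know of at this level of generality. Ensarguet and Perrone~\cite{ensarguet_perrone} give another categorical account of the Hewitt--Savage law, but for standard Borel spaces. The classical proofs by approximation or martingales, like O'Connell's proof by entropy (see~\cite{ayach}), use notions that a general Markov category does not provide.

\paragraph*{Summary.}

Sections~\ref{background} and~\ref{products} recall the definitions and check their immediate consequences. They contain no new results.

Section~\ref{zeroones} proves the two laws, which are Theorems~5.3 and~5.4 of~\cite{FR}. No result of that paper is assumed.

Section~\ref{examples} is not needed for these proofs. It recovers the classical laws for arbitrary measurable spaces, and then gives a counterexample to the Hewitt--Savage law in the absence of causality.

\paragraph*{Notation.}

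We write $\cC$ for a Markov category and $I$ for its unit object. Coherence isomorphisms, including those which reorder a finite tensor product, are suppressed. The letters $F$ and $G$ always stand for finite sets.

\section{Background on Markov categories}\label{background}

\begin{definition}[{\cite[Definition~2.1]{markov_cats}}]
	A \emph{Markov category} is a symmetric monoidal category with terminal unit $I$, together with a commutative comonoid structure $\cop_X:X\to X\otimes X$ on each object, such that $\cop_{X\otimes Y}$ is $\cop_X\otimes\cop_Y$ followed by the swap of the two middle factors.
\end{definition}

Since $I$ is terminal, discarding the other factors defines projections $\pr_i:X_1\otimes\dots\otimes X_n\to X_i$. For $f:A\to X$ and $g:A\to Y$, we define the \emph{pairing}
\[
	\pair{f,g} := (f\otimes g)\,\cop_A \: : \: A\longrightarrow X\otimes Y.
\]
Pairing is associative and symmetric, so that $\pair{f_i}_{i\in F}$ makes sense for any finite family. The axioms give the following rules, which we use without comment:
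\[
	(h\otimes k)\pair{f,g}=\pair{hf,kg},\qquad \pr_i\pair{f_1,f_2}=f_i,\qquad \pair{\pr_1,\pr_2}=\id.
\]
One should read $\pair{f,g}p$ as feeding one sample of $p$ to both $f$ and $g$, and $\pair{fp,gp}$ as drawing a separate sample for each.

\begin{definition}[{\cite[Definition~10.1]{markov_cats}}]
	A morphism $d$ is \emph{deterministic} if $\pair{\id,\id}d=\pair{d,d}$.
\end{definition}

Composing with $f\otimes g$ then gives $\pair{f,g}d=\pair{fd,gd}$ for all $f$ and $g$. The deterministic morphisms include the structure morphisms and are closed under composition and tensor product~\cite[Remark~10.13]{markov_cats}, hence also under pairing.

\begin{definition}[{\cite[Section~2]{FR}}]
	A morphism $p:A\to\bigotimes_{i\in F}X_i$ \emph{displays the conditional independence} $\perp_{i\in F}X_i\mid\mid A$ if $p=\pair{\pr_i\,p}_{i\in F}$. For two factors, this is written $X_1\perp X_2\mid\mid A$.
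\end{definition}

\begin{definition}[{\cite[Definition~5.1]{cho_jacobs}, \cite[Definition~13.1]{markov_cats}}]
	Given $p:A\to X$, two morphisms $f,g:X\to Y$ are \emph{$p$-almost surely equal}, written $f\ase{p}g$, if $\pair{f,\id}p=\pair{g,\id}p$.
\end{definition}

In this case $fp=gp$, and $\pair{k,f}p=\pair{k,g}p$ for every $k$ with domain $X$. To see this, discard the second output, or apply $k$ to it and swap.

\begin{definition}[{\cite[Definition~11.31]{markov_cats}}]
	$\cC$ is \emph{causal} if, for all $p:A\to X$, $g:X\to Y$ and $h_1,h_2:Y\to Z$, the relation $h_1\ase{gp}h_2$ implies $\pair{h_1,\id}g\ase{p}\pair{h_2,\id}g$.
\end{definition}

Discarding the output $Y$ leaves the form of the axiom that we need, which says that almost sure equations can be pulled back:
\begin{equation}\label{causal}
	h_1\ase{gp}h_2 \qquad\Longrightarrow\qquad h_1g\ase{p}h_2g.
\end{equation}

\section{Kolmogorov products}\label{products}

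Let $(X_i)_{i\in J}$ be a family of objects, and put $X_F:=\bigotimes_{i\in F}X_i$ for finite $F\subseteq J$. These objects form a diagram under the morphisms $X_G\to X_F$, for $F\subseteq G$, which discard the extra factors.

\begin{definition}[{\cite[Definitions~3.1 and~4.1]{FR}}]
	A \emph{Kolmogorov product} of the family is a limit cone $(\pi_F:X_J\to X_F)_F$ of this diagram which consists of deterministic morphisms and is preserved by every functor $-\otimes Y$.
\end{definition}

In particular, two morphisms $A\to X_J\otimes Y$ are equal as soon as their composites with every $\pi_F\otimes\id$ are. We call this \emph{testing} the output $X_J$. By symmetry, the position of that output does not matter.

A morphism $p:A\to X_J$ is said to display $\perp_{i\in J}X_i\mid\mid A$ if every $\pi_Fp$ displays $\perp_{i\in F}X_i\mid\mid A$. In that case,
\begin{equation}\label{blocks}
	\pair{\pi_F,\pi_G}p=\pair{\pi_Fp,\pi_Gp}\qquad\text{whenever } F\cap G=\emptyset.
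\end{equation}
Indeed, determinism gives $\pair{\pi_F,\pi_G}=\pair{\pr_1,\pr_2}\pi_{F\cup G}=\pi_{F\cup G}$, so that both sides are equal to $\pair{\pi_{\{i\}}p}_{i\in F\cup G}$.

If all $X_i$ are the same object, then $X_J$ is called a \emph{Kolmogorov power}. An injection $\sigma:J\to J$ then induces a reindexing $\hat\sigma:X_J\to X_J$, which plays the role of $x\mapsto x\circ\sigma$. The universal property defines it by
\begin{equation}\label{reindex}
	\pi_G\hat\sigma=\iota\,\pi_{\sigma(G)},
\end{equation}
where $\iota:X_{\sigma(G)}\cong X_G$ moves the factor with index $\sigma(i)$ to position $i$. Thus $\pi_G\hat\sigma$ is deterministic and depends only on $\sigma|_G$.

It follows that $\hat\sigma$ is deterministic, by the argument of~\cite[Proposition~4.3]{FR}. Namely,
\[
	\pair{\pi_G,\pi_G}\hat\sigma=\pair{\id,\id}\pi_G\hat\sigma=\pair{\pi_G\hat\sigma,\pi_G\hat\sigma}
\]
says that $\pair{\id,\id}\hat\sigma$ and $\pair{\hat\sigma,\hat\sigma}$ agree after every $\pi_G\otimes\pi_G$. Taking $G=G_1\cup G_2$ and discarding factors, they agree after every $\pi_{G_1}\otimes\pi_{G_2}$, and we can test the two outputs in turn.

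\section{The zero--one laws}\label{zeroones}

\begin{theorem}[Abstract Kolmogorov zero--one law]\label{kolmogorov}
	Let $X_J$ be a Kolmogorov product in a Markov category, let $p:A\to X_J$ be any morphism, and let $s:X_J\to T$ be deterministic. Assume that for every finite $F\subseteq J$, the morphism $\pair{\pi_F,s}p$ displays $X_F\perp T\mid\mid A$, that is,
	\begin{equation}\label{tail}
		\pair{\pi_F,s}p=\pair{\pi_Fp,sp}.
	\end{equation}
	Then $sp$ is deterministic.
\end{theorem}

This is~\cite[Theorem~5.3]{FR} without the hypothesis that $p$ displays $\perp_{i\in J}X_i\mid\mid A$.

\begin{proof}
	Testing the first output, \eqref{tail} gives $\pair{\id,s}p=\pair{p,sp}$. Since $s$ is deterministic, composing with $s\otimes\id$ yields $\pair{\id,\id}sp=\pair{s,s}p=\pair{sp,sp}$.
\end{proof}

\begin{theorem}[Abstract Hewitt--Savage zero--one law, {\cite[Theorem~5.4]{FR}}]\label{hewsav}
	Let $J$ be an infinite set and $X_J$ a Kolmogorov power in a causal Markov category. Let $p:A\to X_J$ be a morphism and $s:X_J\to T$ a deterministic morphism such that:
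	\begin{enumerate}[(i)]
		\item $p$ displays $\perp_{i\in J}X_i\mid\mid A$;
		\item $\hat\tau p=p$ and $s\hat\tau=s$ for every permutation $\tau$ of $J$ which moves only finitely many elements.
	\end{enumerate}
	Then $sp$ is deterministic.
\end{theorem}

\begin{proof}
	By Theorem~\ref{kolmogorov}, it suffices to prove~\eqref{tail} for a given finite $F\subseteq J$. As $J$ is infinite, there is an injection $\sigma:J\to J$ whose image misses $F$.

	On any finite $G\subseteq J$, this injection agrees with a permutation $\tau$ supported in $G\cup\sigma(G)$. By~(ii) and the determinism of $\hat\tau$,
	\[
		\pair{\pi_G\hat\sigma,s}p=\pair{\pi_G\hat\tau,s\hat\tau}p=\pair{\pi_G,s}\hat\tau p=\pair{\pi_G,s}p.
	\]
	Testing the first output therefore gives
	\begin{equation}\label{samelaw}
		\pair{\hat\sigma,s}p=\pair{\id,s}p.
	\end{equation}

	Consider the graph $d:=\pair{\id,s}$, which is deterministic, and the morphisms $h_1:=s\,\pr_1$ and $h_2:=\pr_2$ from $X_J\otimes T$ to $T$. They are $dp$-almost surely equal, since
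	\[
		\pair{h_i,\id}dp=\pair{h_id,d}p=\pair{s,d}p \qquad (i=1,2).
	\]
	By~\eqref{samelaw} we have $dp=gp$ for $g:=\pair{\hat\sigma,s}$. So causality~\eqref{causal} gives $h_1g\ase{p}h_2g$, which reads
	\begin{equation}\label{asinvariant}
		s\hat\sigma\ase{p}s.
	\end{equation}

	Every $\sigma(G)$ is disjoint from $F$, so~\eqref{blocks} and~\eqref{reindex} give $\pair{\pi_F,\pi_G\hat\sigma}p=\pair{\pi_Fp,\pi_G\hat\sigma p}$. Testing the second output, we get $\pair{\pi_F,\hat\sigma}p=\pair{\pi_Fp,\hat\sigma p}$. Composing this with $\id\otimes s$ and using~\eqref{asinvariant} on both sides yields
	\[
		\pair{\pi_F,s}p=\pair{\pi_F,s\hat\sigma}p=\pair{\pi_Fp,s\hat\sigma p}=\pair{\pi_Fp,sp},
	\]
	which is~\eqref{tail}.
\end{proof}

\begin{remark}\label{comparison}
	Two steps above are taken from Fritz and Rischel: the derivation of~\eqref{samelaw}, and the last line of the proof of Theorem~\ref{kolmogorov}, which is the computation in their Lemma~5.2. The following parts of their proofs disappear.
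	\begin{enumerate}[(a)]
		\item For the Kolmogorov law, they adjoin $T$ to the family $(X_i)$, observe that the enlarged family is independent, and split $T$ off again with an infinite independence lemma~\cite[Lemma~5.1]{FR}. Testing~\eqref{tail} directly removes the enlarged family, the lemma and the extra hypothesis.
		\item They reach~\eqref{asinvariant} through a separate criterion for almost sure equality~\cite[Lemma~5.5]{FR}, proved by applying causality to two marginals of an auxiliary morphism with four outputs. On the graph of $s$, equation~\eqref{asinvariant} is itself an instance of~\eqref{causal}.
		\item They finish the Hewitt--Savage proof by partitioning $J$ into two copies of itself. They show that the two infinite halves are independent, using that a tensor product of two infinite products is again one~\cite[Lemma~3.9]{FR}, and then verify determinism by a second computation. Here we only move a finite set out of the way, and Theorem~\ref{kolmogorov} does the rest. In particular, the cardinal identity $|J|+|J|=|J|$ is not needed.
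	\end{enumerate}
\end{remark}

\section{Examples}\label{examples}

We first return to the category $\Stoch$ of measurable spaces and Markov kernels, which is causal~\cite[Example~11.35]{markov_cats}. Products of measurable spaces need not be Kolmogorov products, but the proofs still apply to them.

\begin{corollary}[Classical zero--one laws]
	Let $p$ be a probability measure on a product $\prod_{i\in J}X_i$ of measurable spaces, and let $S$ be a measurable subset. Then $p(S)\in\{0,1\}$ in each of the following cases:
	\begin{enumerate}[(i)]
		\item $S$ is independent of every finite set of coordinates.
		\item $J$ is infinite, the $X_i$ are all equal, the coordinates are independent and identically distributed, and $S$ is invariant under finite permutations.
	\end{enumerate}
\end{corollary}

\begin{proof}
	We have used the universal property of $X_J$ only to test outputs and to define $\hat\sigma$. For $X_J=\prod_iX_i$, testing is valid because the measurable rectangles $\pi_F^{-1}(B)\times C$ form a $\pi$-system generating the $\sigma$-algebra of $X_J\times Y$. For $\hat\sigma$ we take the measurable map $x\mapsto x\circ\sigma$. So the proofs of Section~\ref{zeroones} apply with $A=I$ and with $s:X_J\to\{0,1\}$ the indicator function of $S$. Evaluating $\pair{\id,\id}sp=\pair{sp,sp}$ on $\{(1,1)\}$ gives $p(S)=p(S)^2$.
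\end{proof}

Since causality enters only once, one may hope to avoid it altogether, or to replace it by a weaker axiom. A natural candidate is \emph{positivity}~\cite[Definition~11.22]{markov_cats}, which asks that $\pair{g,\id}f=\pair{gf,f}$ whenever $gf$ is deterministic, and which follows from causality~\cite{dilations}. Neither is possible.

Our counterexample adapts the decorated linear maps of Stein and Samuelson~\cite{stein_samuelson} to relations. By a \emph{complex} on a set $L$ we mean a collection $\Delta$ of finite subsets of $L$ which contains $\emptyset$ and is closed under taking subsets. We write $0:=\{\emptyset\}$. For a relation $S$ from $L$ to $M$, put
\[
	S_*\Delta:=\{G\subseteq M\text{ finite}\mid G\subseteq S(F)\text{ for some }F\in\Delta\}.
\]
This operation preserves $0$ and unions. It is also functorial in $S$, because a finite subset of the image of a set under a relation lies in the image of a finite subset. We therefore obtain a Markov category $\cD$ as follows.
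\begin{enumerate}
	\item The objects are sets. A morphism $K\to L$ is a pair $(R,\Delta)$, where $R$ is a relation from $K$ to $L$ and $\Delta$ is a complex on $L$.
	\item Composition is $(S,\Gamma)(R,\Delta):=(SR,\ \Gamma\cup S_*\Delta)$.
	\item The tensor product is the disjoint union, with $(R,\Delta)\otimes(R',\Delta'):=(R\sqcup R',\ \Delta\cup\Delta')$, each complex being placed on its own summand. The unit $\emptyset$ is terminal.
	\item The coherence and copy morphisms are those of the category of sets and relations, in which $\sqcup$ is the categorical product, equipped with the complex $0$. Thus $\cop_K$ relates each element to both of its copies.
\end{enumerate}
The intuition comes from fresh name generation, whose connection with Markov categories is discussed in~\cite[Section~3]{dilations}. Each element of $L$ is a register holding a set of names. The relation $R$ says which input registers are merged into it, and $\Delta$ records which finite sets of registers receive a common fresh name.

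\begin{proposition}
	The Markov category $\cD$ is positive and has all Kolmogorov products. For every infinite $J$, it contains morphisms $p$ and $s$, with $s$ deterministic, which satisfy (i) and (ii) of Theorem~\ref{hewsav} although $sp$ is not deterministic.
\end{proposition}

\begin{proof}
	A morphism $f=(R,\Delta)$ is deterministic if and only if $\Delta=0$. Indeed, $\pair{\id,\id}f$ and $\pair{f,f}$ have the same relation, and both have complex $0$ if $\Delta=0$. If instead $\{l\}\in\Delta$, then the set of the two copies of $l$ belongs to the first complex but not to the second.

	For positivity, let $f=(R,\Delta)$ and $g=(S,\Gamma)$ have a deterministic composite. Then $\Gamma=0$, and $S(F)=\emptyset$ for all $F\in\Delta$. Hence $\pair{g,\id}f$ and $\pair{gf,f}$ both consist of the relation $\pair{SR,R}$ and the complex $\Delta$ on the second summand.

	Given sets $(X_i)_{i\in J}$, let $X_J$ be their disjoint union, and let $\pi_F$ be the converse of the inclusion $X_F\subseteq X_J$, with complex $0$. Composing with $\pi_F\otimes\id_Y$ restricts both the relation and the complex to $X_F\sqcup Y$. Every finite subset of $X_J\sqcup Y$ lies in some $X_F\sqcup Y$, so compatible restrictions glue uniquely. Thus $X_J$ is a Kolmogorov product.

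	Finally, let $T$ and all $X_i$ be the singleton $\{*\}$, so that $X_J=J$. Let $p:\emptyset\to J$ be given by the complex of all subsets with at most one element, and let $s:=(J\times\{*\},0)$. Each $\pi_Fp$ is the pairing of its marginals, and $p$ and $s$ are invariant under all permutations. But the complex of $sp$ contains $\{*\}$, so $sp$ is not deterministic.
\end{proof}

One further axiom studied in~\cite{dilations} lies between positivity and causality, and we leave its case open.

\begin{problem}
	Does Theorem~\ref{hewsav} hold with relative positivity~\cite[Section~2.5]{dilations} in place of causality?
\end{problem}

\end{document}
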